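# Quadrics with isomorphic motives: dimensions 12 and 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izhboldin decided whether the Chow motive of an anisotropic quadric determines the quadric, for forms of every dimension except 12. We settle this last case by an explicit counterexample over $\mathbb Q(x)$. We also classify motivic equivalence in dimension 8. Besides half-neighbours there is exactly one further kind of equivalent pair, and it occurs over a field of cohomological dimension 3. Over any field with $I^4=0$, at most two quadrics have a given motive.

## 1. Introduction

Fields have characteristic different from 2, and quadratic forms are nondegenerate. Two forms $q,q'$ of the same dimension over $F$ are *motivically equivalent*, written $q\sim_m q'$, if their Witt indices satisfy $i_W(q_E)=i_W(q'_E)$ for every field extension $E/F$. By Vishik's theorem [V, K2], this holds if and only if their quadrics have isomorphic Chow motives. The quadrics themselves are isomorphic if and only if the forms are similar.

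### Previously known results

- Izhboldin [I1, I2] proved that motivic equivalence implies similarity in odd dimension and in dimension at most 6. He gave anisotropic counterexamples in every even dimension $\ge 8$ **except 12**. That case has remained open since 2000; see [H2] and [Z]. Only anisotropic forms are at issue, since one can add hyperbolic planes.
- Call two 8-dimensional forms *half-neighbours* if, for some $a\in F^\times$, the form $q\perp -aq'$ is similar to a 4-fold Pfister form, possibly hyperbolic. Half-neighbours are motivically equivalent and need not be similar [H1]. The converse implication is known in special cases, through work on the isotropy of 8-dimensional forms [H1, La, IK]. To my knowledge there was no general classification, and no equivalent pair other than half-neighbours was known.
- Hoffmann [H2] proved that motivic equivalence implies similarity when $I^3F=0$, and gave a version for real fields. De Clercq, Quéguiner-Mathieu and Zhykhovich [DQZ] extended this to involutions, in particular over fields of cohomological dimension at most 2.

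### New results

**Theorem A.** *Over $\mathbb Q(x)$, the 12-dimensional forms*
$$\langle 1,1,1,1,1,1,1,1,1,1,x,2x\rangle\quad\text{and}\quad\langle 1,1,1,1,1,1,1,1,1,2,x,x\rangle$$
*are anisotropic, motivically equivalent and not similar. Such a pair also exists over a rational function field in five variables over any field.*

Thus motivic equivalence implies similarity for all anisotropic forms of dimension $n$ if and only if $n$ is odd or $n\le 6$.

Let $q$ be an even-dimensional form with signed discriminant $d$. Put $K=F(\sqrt d)$, so that $K=F$ if $d$ is a square. Let $B\in \operatorname{Br}(K)$ be the Clifford invariant of $q_K$, and let $D$ be the division algebra in the class $B$. Let
$$Y=R_{K/F}\operatorname{SB}(D)$$
be the Weil transfer of its Severi–Brauer variety.

Say that $B$ *descends* if it is the restriction of the class of a biquaternion $F$-algebra. Call $q$ *exceptional* if $\operatorname{ind}B=4$ and $B$ does not descend. In that case $K\neq F$, by Albert's theorem. We then fix an Albert form $\alpha$ of $B$, that is, a 6-dimensional form in $I^2K$ with Clifford invariant $B$. We write $s_*\alpha$ for its Scharlau transfer along the $F$-linear map with $s(1)=0$ and $s(\sqrt d)=1$.

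**Theorem B.** *For 8-dimensional forms $q,q'$ over $F$, the following are equivalent.*

1. *$q\sim_m q'$.*
2. *The forms have the same $d$ and $B$, and they become similar over $F(Y)$.*
3. *The forms are half-neighbours, or $q$ is exceptional and $q-aq'\equiv s_*\alpha \pmod{I^4F}$ for some $a\in F^\times$.*

**Theorem C.** *There is a nonreal field $M$ of $u$-invariant 8 and cohomological dimension 3 carrying two anisotropic 8-dimensional forms that are motivically equivalent but are not half-neighbours. In particular, they are not similar.*

So Hoffmann's hypothesis $I^3F=0$ cannot be weakened to $I^4F=0$. I know of no earlier counterexample over a field with $I^4=0$. The next theorem bounds the failure, and Theorem C shows that the bound is attained.

**Theorem D.** *Suppose $I^4F=0$. Then every motivic equivalence class of forms over $F$, of any dimension, contains at most two similarity classes. It contains only one if every central simple $F$-algebra of exponent 2 has index at most 4. In particular, over the function field of a $p$-adic curve, a quadric is determined by its motive.*

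### Method

The key idea of [DQZ] is to test motivic equivalence of involutions after generically reducing the index of the underlying algebra. In the unitary case this uses the function field of the Weil transfer of a Severi–Brauer variety.

For a quadratic form the underlying algebra is already split, so we apply the idea to another invariant. For Theorems B–D we split the even Clifford algebra and compute what is lost in passing to $F(Y)$. Theorem A, proved with the subform theorem, has a similar feature. The two forms reduce to half-neighbours over $F(\pi)$ for a 4-fold Pfister form $\pi$, and we show that their equivalence already holds over $F$.

## 2. Standard facts

Write $\langle\!\langle a\rangle\!\rangle=\langle1,-a\rangle$ and $H^3(F)=H^3(F,\mathbb Z/2)$, and let $\operatorname{cl}$ denote the Clifford invariant. Sums and differences of forms are taken in the Witt ring. We use the following facts; see [EKM, L].

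**(Q1)** A Pfister form is anisotropic or hyperbolic, and its nonzero values are similarity factors. A form in $I^nF$ of dimension $<2^n$ is hyperbolic, and one of dimension $2^n$ is similar to a Pfister form (Arason–Pfister). Hence $n$-fold Pfister forms that are congruent modulo $I^{n+1}F$ are isometric.

**(Q2)** (Subform theorem.) Let $\omega,\pi$ be anisotropic, with $\dim\omega\ge2$ and $\pi_{F(\omega)}$ hyperbolic. If $\omega$ represents $a\neq0$ and $\pi$ represents $b\ne0$, then $ab\,\omega\subset\pi$.

**(Q3)** For anisotropic $\varphi,\pi$, the number $i_W(\varphi\perp-\pi)$ is the largest dimension of a common subform.

**(Q4)** There are isomorphisms $\operatorname{cl}:I^2F/I^3F\to{}_2\!\operatorname{Br}(F)$ and $e_3:I^3F/I^4F\to H^3(F)$. If $q$ has even dimension and discriminant $d$, then $\operatorname{cl}(aq)=\operatorname{cl}(q)+(a,d)$. Also $\operatorname{cl}(q+q_0)=\operatorname{cl}(q)+\operatorname{cl}(q_0)$ for $q_0\in I^2F$. Every 10-dimensional form in $I^3F$ is isotropic.

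**(Q5)** [Ar] If $\dim\omega\ge5$, then $\operatorname{Br}(F)\to\operatorname{Br}(F(\omega))$ is injective. So is $H^3(F)\to H^3(F(\omega))$, unless $\omega$ is similar to a subform of an anisotropic 3-fold Pfister form.

## 3. Dimension 12

**Proposition 3.1.** *Let $n\geq1$ and $m=2^n$. Let $\tau,\pi,\pi'$ be $(n+1)$-fold Pfister forms with $\tau+\pi+\pi'\in I^{n+2}F$. Let $\varphi\subset\tau$ have dimension $m$. Suppose that $\varphi$ has a common subform of dimension $>m/2$ with each of $\pi$ and $\pi'$. Then*
$$\varphi\perp-\pi\ \sim_m\ \varphi\perp-\pi'.$$

*Proof.* The hypotheses survive field extension, so it suffices to compare the Witt indices over $F$. By (Q1), over any field where one of $\tau,\pi,\pi'$ is hyperbolic, the other two are isometric.

If $\tau$ is hyperbolic, then $\pi\simeq\pi'$ and we are done.

Suppose $\tau$ is anisotropic and $\pi$ is hyperbolic. Then $\pi'\simeq\tau$. Write $\tau=\varphi\perp\psi$. The anisotropic parts of the two forms are $\varphi$ and $-\psi$, both of dimension $m$. The case where $\pi'$ is hyperbolic is symmetric.

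Finally, suppose all three Pfister forms are anisotropic. Choose subspaces $W$ and $W'$ of the space of $\varphi$, of maximal dimension, that embed isometrically in $\pi$ and $\pi'$ respectively. By (Q3), we must show that $\dim W=\dim W'$.

Both dimensions exceed $m/2$, so $W\cap W'\ne0$. Hence $\omega=\varphi|_W$ and $\pi'$ represent a common nonzero value. Over $F(\omega)$ both $\tau$ and $\pi$ are hyperbolic, and therefore so is $\pi'$. By (Q2), $\omega\subset\pi'$. Thus $\dim W\le\dim W'$, and symmetry gives equality. ∎

**Corollary 3.2.** *Let $\sigma$ be an $n$-fold Pfister form, and let $\beta_1,\beta_2$ be subforms of $\sigma$ of the same dimension $k<2^{n-1}$. For all $x,y\in F^\times$,*
$$\beta_1\perp x\beta_2\perp y\sigma\ \sim_m\ \beta_2\perp x\beta_1\perp y\sigma .$$

*Proof.* Write $\sigma=\beta_1\perp\gamma$, and put
$$\tau=\sigma\perp-x\sigma,\qquad \pi=\sigma\perp y\sigma,\qquad \pi'=\sigma\perp xy\sigma,\qquad \varphi=\gamma\perp-x\beta_2 .$$
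The sum $\langle\!\langle x\rangle\!\rangle+\langle\!\langle -y\rangle\!\rangle+\langle\!\langle -xy\rangle\!\rangle$ lies in $I^2F$, so $\tau+\pi+\pi'\in I^{n+2}F$. The form $\varphi$ is a $2^n$-dimensional subform of $\tau$. The form $\gamma$ is a common subform of $\varphi,\pi,\pi'$ of dimension $>2^{n-1}$. So Proposition 3.1 applies. The claim follows from the Witt ring identities
$$\pi-\varphi=\beta_1+x\beta_2+y\sigma,\qquad \pi'-\varphi=x(\beta_2+x\beta_1+y\sigma).\qquad ∎$$

Interchanging subforms of a Pfister form is a known way to produce birational quadrics, going back to Ahmad and Ohm [AO]. The corollary shows that, in the stated range, it also preserves the motive.

**Proof of Theorem A.** Take $\sigma=8\times\langle1\rangle$, $\beta_1=\langle1,1\rangle$, $\beta_2=\langle1,2\rangle$ and $y=1$. We have $\beta_2\subset\sigma$ because $\langle1,1\rangle\simeq\langle2,2\rangle$. By Corollary 3.2, the two forms of the theorem are motivically equivalent. They are positive definite at an ordering with $x>0$, so they are anisotropic.

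Over $\mathbb Q((x))$, each has anisotropic residue forms of dimensions 10 and 2. Modulo squares, a scalar is $u$ or $ux$ with $u\in\mathbb Q^\times$. A scalar $ux$ interchanges the two residue dimensions, so it cannot carry one form to the other. A scalar $u$ would give $u\langle1,2\rangle\simeq\langle1,1\rangle$ over $\mathbb Q$, by Springer's theorem. This is impossible because the determinants differ.

For an arbitrary field $k_0$, work over $k_0(a,b,c,x,y)$ with $\sigma=\langle\!\langle a,b,c\rangle\!\rangle$, $\beta_1=\langle\!\langle a\rangle\!\rangle$ and $\beta_2=\langle\!\langle b\rangle\!\rangle$. Over $k_0(a,b,c)((x))((y))$, the residue forms indexed by $1,x,y,xy$ are
$$(\beta_1,\beta_2,\sigma,0)\quad\text{and}\quad(\beta_2,\beta_1,\sigma,0).$$
They are anisotropic, so both forms are anisotropic. A similarity must preserve the position of the 8-dimensional residue. It would therefore make $\beta_1$ similar to $\beta_2$ over $k_0(a,b,c)$, and again the determinants differ. ∎

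## 4. What is lost under index reduction

Fix $K=F(\sqrt d)$ and a class $A\in{}_2\!\operatorname{Br}(F)$. Put $B=A_K$, and define $D$ and $Y$ as in the introduction. Set
$$\mathcal N=\operatorname{cor}_{K/F}(K^\times\cup B)=N_{K/F}(K^\times)\cup A\ \subset H^3(F).$$
Since $B$ splits over $K(Y)$, this subgroup vanishes over $F(Y)$. Define
$$\Theta=\Theta(F)=\ker\bigl(H^3(F)\to H^3(F(Y))\bigr)/\mathcal N .$$
Replacing $D$ by a Brauer-equivalent algebra replaces $Y$ by a stably birational variety, and leaves $\Theta$ unchanged. So there is a restriction map $\Theta(F)\to\Theta(E)$ whenever $K\otimes_FE$ is a field.

We use four published results.

**(P)** (Peyre [Pe, Theorem 2.1].) The group $\Theta$ embeds in $\operatorname{CH}^2(Y)_{\rm tors}$. Peyre uses coefficients $\mathbb Q/\mathbb Z(2)$; the group $H^3(F)$ embeds in $H^3(F,\mathbb Q/\mathbb Z(2))$ by the Merkurjev–Suslin theorem.

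**(K)** (Karpenko [K1, §5].) For a division algebra $D$ of exponent 2, the group $\operatorname{CH}^2(\operatorname{SB}(D))_{\rm tors}$ has order at most 2. It is zero if $\deg D\le4$ or if $D$ is decomposable.

**(B1)** (Barry [Ba, §4].) Suppose $K\ne F$ and $\operatorname{ind}B\le4$, and let $\alpha$ be an Albert form of $B$. Then $s_*\alpha\in I^3F$, and $e_3(s_*\alpha)$ defines a class $\delta\in\Theta$. This class is zero if and only if $B$ descends.

**(B2)** (Barry and Merkurjev [Ba, §4, §5.2, Appendix].) Suppose in addition that $A$ is represented by an algebra of degree 8 containing $K$. If $\delta\neq0$, then $\delta$ remains nonzero over extensions of odd degree, and over $F(\omega)$ for every form $\omega$ of dimension at least 9.

**Proposition 4.1.** *The group $\Theta$ has order at most 2. It is zero in each of the following cases:*

*(a) $\operatorname{ind}B\le2$;*

*(b) $B$ descends;*

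*(c) $D$ is a tensor product of three quaternion algebras.*

*Proof.* For $K=F$ this follows from (P) and (K). Assume $K\ne F$ and put $n=\deg D$. If $n=1$, then $Y$ is a point and $\Theta=0$. So let $n\ge2$.

We have $Y_K=S\times S'$, where $S=\operatorname{SB}(D)$ and $S'$ is its Galois conjugate, which also has Brauer class $B$. Over a separable closure, $Y$ becomes $\overline Y=\mathbb P^{n-1}\times\mathbb P^{n-1}$. The line bundles on $Y_K$ are the $\mathcal O(i,j)$ with $i+j$ even. Since $\operatorname{cor}_{K/F}B=2A=0$, the bundle $\mathcal O(1,1)$ is defined over $F$. It generates $\operatorname{Pic}Y$.

If $n=2$, this bundle embeds $Y$ as a quadric surface. Then $\operatorname{CH}^2(Y)=\operatorname{CH}_0(Y)$ is torsion-free [EKM, §71], which proves (a).

Assume from now on that $n\ge4$. We bound the torsion using Chern classes, following the approach of [K1]. Let $f:Y_K\to Y$ and $p:Y_K\to S$ be the projections. Let $V$ be the vector bundle on $S$ that becomes $\mathcal O(1)^{\oplus n}$ over the separable closure.

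*Step 1: generators of $K_0(Y)$.* Put $\xi=[\mathcal O(1,0)]$ and $\eta=[\mathcal O(0,1)]$ in $K_0(\overline Y)$. By Quillen [Q, §8], $K_0(Y_K)$ is the subgroup of $K_0(\overline Y)$ with basis
$$\operatorname{ind}\bigl((i+j)B\bigr)\,\xi^i\eta^j,\qquad 0\le i,j<n .$$
By Panin [Pa], $K_0(Y)$ is torsion-free. Since $f_*f^*=2$, it embeds in $K_0(Y_K)$. So identities in $K_0(Y)$ can be checked on $\overline Y$.

The Galois involution exchanges $\xi$ and $\eta$. The invariant subgroup of $K_0(Y_K)$ is therefore generated by the powers of $\xi\eta$ and the image of $f^*f_*$. It follows that $K_0(Y)$ is generated as a group by the products of line bundles on $Y$ with the classes
$$1,\qquad w_r=[f_*\mathcal O(r,-r)],\qquad u_r=[f_*(p^*V\otimes\mathcal O(r,-r))]\qquad(r\in\mathbb Z).$$
With $\zeta=\xi/\eta$, we have $w_r=\zeta^r+\zeta^{-r}$ and $u_r=n(\xi\zeta^r+\eta\zeta^{-r})$. Hence
$$w_{r+1}+w_{r-1}=w_1w_r,\qquad u_{r+1}+u_{r-1}=w_1u_r,\qquad w_0=2,\qquad u_{-1}=u_0. \tag{1}$$

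*Step 2: a cyclic group containing the torsion.* On a smooth variety, a $K_0$-class of rank 0 and trivial determinant is supported in codimension $\ge2$. Its second Chern class is minus its codimension-2 cycle class [F, §15.3]. In particular, $c_2:K_0(Y)\to\operatorname{CH}^2(Y)$ is surjective.

Let $\Lambda\subset\operatorname{CH}^2(Y)$ be generated by $c_1(\mathcal O(1,1))^2$ and $c_2(w_1)$. On $\overline Y$ these become $(h_1+h_2)^2$ and $-(h_1-h_2)^2$, where $h_1,h_2$ are the hyperplane classes. They are linearly independent, so $\Lambda$ is torsion-free. By (P), $\Theta$ embeds in $\operatorname{CH}^2(Y)/\Lambda$.

Let $\kappa:K_0(Y)\to\operatorname{CH}^2(Y)/\Lambda$ be induced by $c_2$. Every product of two divisor classes on $Y$ lies in $\Lambda$. So $\kappa$ is a surjective group homomorphism that vanishes on line bundles and satisfies
$$\kappa(vv')=\operatorname{rk}(v)\,\kappa(v')+\operatorname{rk}(v')\,\kappa(v).$$
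We have $\kappa(w_1)=0$ and $\operatorname{rk}w_1=2$. By (1), the sequences $\kappa(w_r)$ and $\kappa(u_r)$ are arithmetic progressions. The first is zero, because $\kappa(w_0)=\kappa(w_1)=0$. The second is constant, because $u_{-1}=u_0$. By Step 1, $\operatorname{CH}^2(Y)/\Lambda$ is generated by
$$t=\kappa(u_0).$$
We have also shown that $\kappa([f_*L])=0$ for every line bundle $L$ on $Y_K$.

*Step 3: $2t=0$, and $t=0$ in case (c).* Let $g:\operatorname{CH}^2(S)\to\operatorname{CH}^2(Y)/\Lambda$ be induced by $f_*p^*$. We claim that
$$\kappa(f_*p^*v)=g(c_2(v))\qquad\text{for all }v\in K_0(S). \tag{2}$$
Replacing $v$ by $v-[\det v]-(\operatorname{rk}v-1)$ changes neither side. After this replacement $v$ is supported in codimension $\ge2$. Then (2) holds because cycle classes commute with flat pull-back and finite push-forward.

Put $\ell=c_1(\mathcal O_S(2))$. Applying (2) to $\mathcal O_S(2)^{\oplus2}$ and to $V$ gives
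$$g(\ell^2)=0,\qquad g(c_2(V))=t.$$
Over the separable closure, $\ell^2=4h^2$ and $c_2(V)=\binom n2h^2$, where $h$ is the hyperplane class.

If $n=4$, the class $2c_2(V)-3\ell^2$ is torsion, hence zero by (K). So $2t=0$.

If $n\ge8$, then $t$ is the image under $g$ of the torsion class $c_2(V)-\frac{n(n-1)}8\ell^2$. By (K), $2t=0$, and $t=0$ in case (c).

*Step 4: $t=0$ in case (b).* Here $n=4$ and $D=(A_0)_K$ for a biquaternion $F$-algebra $A_0$. So $Y$ contains the diagonal $\Delta\simeq\operatorname{SB}(A_0)$, which has codimension 3. On $\overline Y$ it is the degeneracy locus of the map $\mathcal O^{4}\to\mathcal O(1,0)\oplus\mathcal O(0,1)$ given by the coordinates. The Eagon–Northcott resolution gives
$$[\mathcal O_\Delta]=1-6(\xi\eta)^{-1}+4(\xi\eta)^{-2}(\xi+\eta)-(\xi\eta)^{-2}(\zeta+1+\zeta^{-1}).$$
Thus, in $K_0(Y)$,
$$[\mathcal O_\Delta]=1-6(\xi\eta)^{-1}+(\xi\eta)^{-2}(u_0-w_1-1).$$
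The left side has $c_2=0$, since $\Delta$ has codimension 3. Applying $\kappa$ gives $t=0$. ∎

## 5. An invariant of pairs of forms

Let $q$ have even dimension and discriminant $d$. We use the notation of §4 with $A=\operatorname{cl}(q)$. The groups $\mathcal N$ and $\Theta$ depend only on $K$ and $B$.

**Lemma 5.1.** *For $b\in F^\times$, we have $\langle\!\langle b\rangle\!\rangle q\in I^3F$ if and only if $b\in N_{K/F}(K^\times)$. As $b$ runs through these norms, $e_3(\langle\!\langle b\rangle\!\rangle q)$ runs through $\mathcal N$.*

*Proof.* Write $q=\langle\!\langle d\rangle\!\rangle+q_0$, where $q_0\in I^2F$ and $\operatorname{cl}(q_0)=A$. Then $\langle\!\langle b\rangle\!\rangle q=\langle\!\langle b,d\rangle\!\rangle+\langle\!\langle b\rangle\!\rangle q_0$. This lies in $I^3F$ exactly when $\langle\!\langle b,d\rangle\!\rangle$ is hyperbolic, that is, when $b$ is a norm. Its $e_3$-invariant is then $(b)\cup A$. ∎

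Let $q'$ be an even-dimensional form with the same $d$ and $B$ as $q$. The class $\operatorname{cl}(q)-\operatorname{cl}(q')$ is split by $K$, so it equals $(a,d)$ for some $a\in F^\times$. By (Q4), $q-aq'\in I^3F$. Define
$$\theta(q,q')=e_3(q-aq')\ \in H^3(F)/\mathcal N .$$
Since $q-abq'=(q-aq')+a\langle\!\langle b\rangle\!\rangle q'$, Lemma 5.1 shows that this class does not depend on $a$. It also shows that every representative of the class is obtained from some admissible $a$. In particular,
$$\theta(q,q')=0\iff q-aq'\in I^4F\ \text{ for some }a\in F^\times. \tag{3}$$
The identity $q-abq''=(q-aq')+a(q'-bq'')$ gives
$$\theta(q,q'')=\theta(q,q')+\theta(q',q''). \tag{4}$$

**Proposition 5.2.** *If $q\sim_mq'$ have even dimension, then they have the same $d$ and $B$, and $\theta(q,q')\in\Theta$.*

*Proof.* Follow the generic splitting tower $F=F_0\subset\dots\subset F_r$ of $q$ until the anisotropic part first has dimension at most 6. Each step is the function field of an anisotropic form of dimension at least 8. By Izhboldin's result in dimension $\le6$, the forms $q$ and $q'$ are similar over $F_r$. The field $F$ is algebraically closed in $F_r$, and $\operatorname{Br}(K)\to\operatorname{Br}(KF_r)$ is injective by (Q5). Hence the forms have the same $d$ and $B$.

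For the last assertion, replace $F$ by $F(Y)$. Then $B=0$ and $\mathcal N=0$, and we must show that $\theta=\theta(q,q')$ is zero in $H^3(F)$. Form the tower again over this field. The class $\theta$ vanishes over $F_r$, where the forms are similar.

By (Q5), every step of the tower is injective on $H^3$, with one possible exception. This is the last step, when the anisotropic part of $q_{F_{r-1}}$ is similar to a 3-fold Pfister form $\rho$. In that case the anisotropic part of $q'_{F_{r-1}}$ has dimension 8 and becomes hyperbolic over $F_{r-1}(\rho)$. By (Q2) it is also similar to $\rho$, so $\theta$ already vanishes over $F_{r-1}$. In all cases $\theta=0$. ∎

## 6. Proofs of Theorems B, C and D

**Proof of Theorem B.** We show that each of the three conditions is equivalent to

$(*)$ *the forms $q,q'$ have the same $d$ and $B$, and $\theta(q,q')\in\Theta$.*

*Condition 1.* It implies $(*)$ by Proposition 5.2. Conversely, assume $(*)$ and put $E=F(q)$. The form $q_E$ is Witt equivalent to a 6-dimensional form $\omega$. If $\omega_0\subset\omega$ has dimension 5, then $B_{KE}$ is the class of $C_0(\omega_0)_{KE}$. The algebra $C_0(\omega_0)$ is a biquaternion algebra over $E$. So $B_{KE}$ descends, and $\Theta(E)=0$ by Proposition 4.1.

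We finish with an argument of Izhboldin [I1]. By (3), $\omega\perp-aq'_E$ lies in $I^4E$ for some $a\in E^\times$. This form has dimension 14, so it is hyperbolic by (Q1). Thus $q$ and $q'$ are similar over $F(q)$. By symmetry they are similar over $F(q')$.

Let $L/F$ be any extension. If $q_L$ is isotropic, then $L(q)$ is purely transcendental over $L$ and contains $F(q)$. Hence
$$i_W(q_L)=i_W(q_{L(q)})=i_W(q'_{L(q)})=i_W(q'_L).$$
The same argument applies if $q'_L$ is isotropic. Otherwise both Witt indices are zero. So $q\sim_mq'$.

*Condition 2.* It implies $(*)$, because $\theta$ vanishes for similar forms and $\mathcal N$ is zero over $F(Y)$. For the converse, extend scalars to $F(Y)$ and rescale $q'$. We may then assume that $B=0$ and $q\equiv q'\pmod{I^4}$, and we must show that $q$ and $q'$ are similar.

Write $\operatorname{cl}(q)=(b,d)$. The 10-dimensional forms $q\perp-b\langle\!\langle d\rangle\!\rangle$ and $q'\perp-b\langle\!\langle d\rangle\!\rangle$ lie in $I^3$ and are congruent modulo $I^4$. By (Q4) and (Q1), they are Witt equivalent to $y\rho$ and $y'\rho$ for a single 3-fold Pfister form $\rho$, possibly hyperbolic.

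The 10-dimensional form $y\rho\perp b\langle\!\langle d\rangle\!\rangle$ is Witt equivalent to $q$, so it is isotropic. Therefore $y\rho$ and $-b\langle\!\langle d\rangle\!\rangle$ represent a common nonzero value $z$. By (Q1), $q=z(\rho-\langle\!\langle d\rangle\!\rangle)$ in the Witt ring. In the same way $q'=z'(\rho-\langle\!\langle d\rangle\!\rangle)$ for some $z'$. So the forms are similar.

*Condition 3.* The class $B$ is represented by $C_0(q_0)_K$ for a 7-dimensional subform $q_0\subset q$. This algebra is a tensor product of three quaternion algebras, and it equals $D$ if $\operatorname{ind}B=8$. So Proposition 4.1 gives $\Theta=0$ unless $q$ is exceptional. If $q$ is exceptional, Proposition 4.1 and (B1) give $\Theta=\{0,\delta\}$ with $\delta\ne0$.

Each alternative in condition 3 gives $q\equiv aq'\pmod{I^3F}$, so it forces $d$ and $B$ to agree. By (3) and (Q1), $\theta(q,q')=0$ exactly when the forms are half-neighbours. Since every representative of $\theta(q,q')$ has the form $e_3(q-aq')$, we have $\theta(q,q')=\delta$ exactly when $q-aq'\equiv s_*\alpha\pmod{I^4F}$ for some $a$. Thus condition 3 is equivalent to $(*)$, and its two alternatives exclude each other. ∎

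**Proof of Theorem C.** By [ART], there is an indecomposable division algebra of degree 8 and exponent 2, over some field $F$, that contains a quadratic extension $K=F(\sqrt d)$. Let $A$ be its Brauer class and put $B=A_K$. The class $B$ is represented by the centralizer of $K$, which has degree 4. It does not descend, since otherwise the algebra would contain a biquaternion $F$-subalgebra and would decompose. So $\delta\ne0$ by (B1).

We use Merkurjev's tower construction, as in [Ba]. Repeatedly pass to function fields of 9-dimensional forms and to separable extensions of odd degree, taking unions at limit stages. This produces a field $M\supset F$ over which every 9-dimensional form is isotropic, and which has no proper separable extension of odd degree.

The element $d$ remains a nonsquare. By (B2), $\delta$ remains nonzero at each step. It remains nonzero at limit stages, because a descent of $B$ is witnessed by finitely many elements. By Proposition 4.1(a), $B_{KM}$ still has index 4.

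Choose $q_0\in I^2M$ with $\operatorname{cl}(q_0)=A_M$, and let $\alpha$ be an Albert form of $B_{KM}$. Every even-dimensional Witt class over $M$ contains an 8-dimensional form. So there are 8-dimensional forms $q,q'$ with
$$q=q_0+\langle\!\langle d\rangle\!\rangle,\qquad q'=q-s_*\alpha\qquad\text{in }W(M).$$
The form $q$ is exceptional, and $\theta(q,q')=\delta\ne0$. By Theorem B, $q\sim_mq'$. By (3), the forms are not half-neighbours.

Both forms are anisotropic, since otherwise $B_{KM}$ would descend, as in the proof of Theorem B. Hence $u(M)=8$ and $I^4M=0$. By the Milnor conjecture, $H^4(M,\mathbb Z/2)=0$. The absolute Galois group of $M$ is a pro-2 group, and $H^3(M)\ne0$ because $\delta\neq0$. So $\operatorname{cd}M=3$. ∎

**Proof of Theorem D.** Odd dimensions are covered by [I1]. Let $q$ have even dimension. By Proposition 5.2, the map $q'\mapsto\theta(q,q')$ sends the motivic equivalence class of $q$ into $\Theta$.

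If $q'$ and $q''$ have the same image, then (3) and (4) give $q'-aq''\in I^4F=0$ for some $a$. So $q'$ and $q''$ are similar. The number of similarity classes is therefore at most $|\Theta|\le2$.

If $\operatorname{cl}(q)$ has index at most 4, it is the class of a biquaternion algebra, by Albert's theorem. Then $\Theta=0$ by Proposition 4.1(b).

Finally, let $F$ be the function field of a curve over a $p$-adic field. It has cohomological dimension 3, so $I^4F=0$. The index of a Brauer class over $F$ divides the square of its exponent [Sa, PS]. So both hypotheses hold. ∎
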